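\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RTr}{Re\,Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}

\title{An exact Bogomolny bound and stable instantons\\
for over-improved lattice gauge actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

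\begin{document}
\maketitle
\begin{abstract}
For the plaquette-plus-rectangle gauge action $S$ on a periodic
four-dimensional lattice, we prove the continuum inequality
$S\geq8\pi^2|Q|$, where $Q$ is the overlap index. When the rectangle
coefficient $c_1$ lies below an absolute negative constant, the
inequality holds for every $U(N)$ lattice field, with no smoothness
condition. For fields whose plaquettes are close to the identity it
holds exactly when $c_1<-1/12$, a range that contains the Iwasaki and
DBW2 actions. The constants are independent of the volume, the rank,
and the charge. It follows that, on all large lattices, these actions
have local minimizers of any prescribed charge, separated from the
other sectors by a barrier that does not depend on the volume. The
main step is a trace formula for the Wilson--Dirac signature of four
arbitrary unitary matrices.
\end{abstract}
\tableofcontents

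\section{Statement and discussion}

A continuum gauge field of topological charge $Q$ has Yang--Mills
action at least $8\pi^2|Q|$, with equality for instantons
\cite{bpst}. Wilson's lattice action violates this Bogomolny bound.
Its instantons lose action by shrinking, and fields with nonzero
charge and too little action, called dislocations, threaten the
scaling of the topological susceptibility \cite{pugh,gockeler89}.
Iwasaki and Yoshi\'e found numerically that a negative rectangle term
can stabilize instantons \cite{iwasaki}. Garc\'ia P\'erez,
Gonz\'alez-Arroyo, Snippe and van Baal explained this by expanding the
action along the one-instanton family, which predicts stability for
$c_1<-1/12$ \cite{gp}. Tanizaki, Tomiya and Watanabe asked whether the
gradient flow then preserves the sectors of more general fields, and
gave numerical evidence that it does \cite{ttw}.

The bound can be built into the definition of an action, by taking the
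continuum action of an interpolated field \cite{gockeler93} or a
renormalization-group fixed point \cite{degrand}. Interpolation to a
finite refinement gives it up to an error of undetermined sign
\cite{hs}. Ward proved exact bounds for specially designed sigma and
Higgs models in two dimensions \cite{ward}. We know of no earlier
proof in four dimensions for an action that is a finite linear
combination of Wilson loops. Theorem~\ref{thm:main} gives one for the
standard plaquette-plus-rectangle family and shows that the predicted
threshold is exact.

The lattice is $\Lambda=\prod_{\mu=1}^4\mathbb Z/L_\mu\mathbb Z$. We
identify link variables $U_\mu(x)\in U(N)$ with the four unitary
operators $(U_\mu\psi)(x)=U_\mu(x)\psi(x+e_\mu)$ on
$V=\ell^2(\Lambda;\mathbb C^N)$. Traces are unnormalized, so they
include the sum over sites. Write $\ip XY=\RTr X^*Y$ and
$\norm X^2=\ip XX$, and let $\norm X_p$ be the Schatten norm, with
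$p=\infty$ the operator norm. The plaquettes and rectangles are
\[
 P_{\mu\nu}=U_\mu U_\nu U_\mu^{-1}U_\nu^{-1},\qquad
 R_{\mu\nu}=U_\mu^2U_\nu U_\mu^{-2}U_\nu^{-1},
\]
and, with $b=-c_1$, the action is
\[
 S_b(U)=(1+8b)\sum_{\mu<\nu}\norm{P_{\mu\nu}-1}^2
        -b\sum_{\mu\ne\nu}\norm{R_{\mu\nu}-1}^2 .
\]
Its classical continuum limit is the Yang--Mills action for every $b$.
The values $b=0$, $1/12$, $0.331$, and $1.4088$ give the Wilson,
tree-level Symanzik, Iwasaki, and DBW2 actions.

Let $\gamma_1,\ldots,\gamma_4$ be Hermitian $4\times4$ Dirac matrices
and $\gamma_5=\pm\gamma_1\gamma_2\gamma_3\gamma_4$. The Hermitian
Wilson--Dirac operator on $\mathbb C^4\otimes V$ and the overlap index
\cite{nn,neuberger} are
\[
 H=\gamma_5\Bigl(\frac12\sum_\mu\bigl\{\gamma_\mu(U_\mu-U_\mu^*)
      +2-U_\mu-U_\mu^*\bigr\}-1\Bigr),\qquad
 Q(U)=-\frac12\Tr\sgn H,
\]
where $\sgn0=0$. The sign of $\gamma_5$ is an orientation convention,
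fixed in Section~\ref{sec:flux}.

For each of the six planes $\alpha=(\mu,\nu)$, $\mu<\nu$, let
$F_\alpha=\log P_\alpha$, with spectrum in $i(-\pi,\pi]$. Put
$T_\mu X=U_\mu XU_\mu^*$ and $\nabla_\mu=T_\mu-1$, and define
\[
 \eps=\max_\alpha\norm{F_\alpha}_\infty,\qquad
 D^2=\sum_{\alpha,\rho}\norm{\nabla_\rho F_\alpha}^2,\qquad
 M=\sum_\alpha\norm{F_\alpha}_4^4,\qquad \EE=D^2+M.
\]

\begin{theorem}[Topological bound, sharp threshold, and stable instantons]
\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] There are absolute constants $b_*,\delta_*>0$ such that
\[
 S_b(U)\geq8\pi^2|Q(U)|+\delta_*\EE(U)
\]
for every $b\geq b_*$ and every lattice gauge field $U$.

\item[(ii)] For every $b>1/12$ there are $\eps_b,\delta_b>0$,
depending only on $b$, such that
\[
 S_b(U)\geq8\pi^2|Q(U)|+\delta_b\EE(U)
 \qquad\hbox{whenever }\eps(U)\leq\eps_b.
\]
If a continuous path starts at such a field, of charge $k$, and $Q$ is
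not constant along it, then the path contains a field with
$S_b\geq8\pi^2|k|+\delta_b\eps_b^4$.

\item[(iii)] For every $b\leq1/12$ and $\eta>0$ there is an $SU(2)$
lattice field with $\eps<\eta$, $Q=1$, and $S_b<8\pi^2$.

\item[(iv)] Let $b>1/12$, $k\in\mathbb Z\setminus\{0\}$, and $\eta>0$.
If all periods exceed a number $L_0(b,k,\eta)$, then for every
$N\geq2$ the action $S_b$ has a local minimizer in the space of all
$SU(N)$ lattice fields with
\[
 Q=k,\qquad \eps<\eta,\qquad 8\pi^2|k|<S_b<8\pi^2|k|+\eta .
\]
\end{enumerate}
\end{theorem}

By (i), the pair $(S_b,Q)$ has no dislocations when $b\geq b_*$. By
(ii), the gradient flow of $S_b$ preserves the charge for all time if
initially $\eps\leq\eps_b$ and $S_b<8\pi^2|Q|+\delta_b\eps_b^4$.
Part (iv) includes $k=\pm1$, although the untwisted continuum torus
carries no instanton of that charge \cite{bvb}. We do not compute the
constants, so we do not decide whether the Iwasaki or DBW2 action
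satisfies the bound on rough fields. Part (iii) does not exclude local
minimizers for $b\leq1/12$, and no claim is made about the quantum
continuum limit.

Sections~\ref{sec:words}--\ref{sec:trace} compare the index with an
improved lattice version of $\int\operatorname{tr}F\wedge F$, with an
error smaller than $\EE$. Section~\ref{sec:action} completes the
square and shows that the rectangle term controls this error.
Section~\ref{sec:trial} constructs trial fields, and
Section~\ref{sec:end} assembles the theorem. Two results from lattice
gauge theory enter without proof. Adams's continuum limit of the index
\cite{adams} fixes one normalization, and the one-instanton expansion
of \cite{gp} is used for (iii) only.

\section{Fields, words, and commutator estimates}\label{sec:words}

Through Section~\ref{sec:action}, a \emph{field} is any quadruple of
unitary operators on a finite-dimensional Hilbert space $V$. All the
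definitions above make sense in this generality. This is the viewpoint
of the Eguchi--Kawai model \cite{ek}, and Kubota used it for the
Wilson--Dirac index \cite{kubota}. In these sections $C$ denotes an
absolute constant.

A word $g$ is a finite string of letters $u_\mu^{\pm1}$. It has a
length $|g|$, a vector $n(g)\in\mathbb Z^4$ of exponent sums, and a
value $g(U)$. It is a \emph{loop} if $n(g)=0$. Put
\[
 T_gX=g(U)Xg(U)^*,\qquad U^n=U_1^{n_1}\cdots U_4^{n_4},\qquad
 T^n=T_1^{n_1}\cdots T_4^{n_4}.
\]
A \emph{transport} of length at most $\ell$ is an expression
$\pm T_gF_\alpha$ with $|g|\leq\ell$; we always take $\ell\geq1$.
A transport $X$ is anti-Hermitian, so $\ad X=[X,\cdot]$ is skew for
$\ip\cdot\cdot$. Errors are measured by
\[
 \kappa=\min\{\sqrt{\eps\EE},\sqrt M\}.
\]
Since $\eps\leq\pi$, we have $\eps\sqrt M\leq\pi\kappa$. H\"older's
inequality therefore gives, for transports $X$ and $Y$,
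\begin{equation}\label{eq:holder}
 \norm{XY}\leq\sqrt M,\qquad \norm{X^3}\leq\pi\kappa,\qquad
 \norm X_5^5\leq\eps M\leq\pi\kappa\sqrt\EE .
\end{equation}
Telescoping gives $\norm{T_gF_\alpha-F_\alpha}\leq|g|D$. The product
of this difference with a transport has norm at most $\eps|g|D$, and
also at most $2\sqrt M$. Hence, for $|g|\leq\ell$,
\begin{equation}\label{eq:move}
 \norm{(T_gF_\alpha-F_\alpha)X}+\norm{X(T_gF_\alpha-F_\alpha)}
 \leq C\ell\kappa .
\end{equation}

\begin{lemma}[Curvatures almost commute]\label{lem:comm}
Transports $X,Y$ of length at most $\ell$ satisfy
$\norm{[X,Y]}\leq C\ell\kappa$.
\end{lemma}
\begin{proof}
By \eqref{eq:move} we may take $X=F_{\mu\nu}$ and $Y=F_\beta$. Put
$Z=[X,Y]$. Then $\norm Z\leq2\sqrt M$, and it remains to prove
$\norm Z^2\leq C\eps\EE$. The identity $U_\mu U_\nu=e^XU_\nu U_\mu$
gives
\[
 (\nabla_\mu\nabla_\nu-\nabla_\nu\nabla_\mu)Y=(e^{\ad X}-1)Y',
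 \qquad Y'=T_\nu T_\mu Y.
\]
By Taylor's formula, the right side differs from $[X,Y']$ by at most
$\frac12\norm{[X,[X,Y']]}\leq2\eps\sqrt M$. Also
$\norm{[X,Y'-Y]}\leq4\eps D$. Thus
\[
 \norm{Z-(\nabla_\mu\nabla_\nu-\nabla_\nu\nabla_\mu)Y}
 \leq C\eps\sqrt\EE .
\]
The product rule gives
$\norm{\nabla_\rho^*Z}=\norm{\nabla_\rho Z}\leq4\eps D$. Pairing with
$Z$ and moving one difference onto it, we obtain
$\norm Z^2\leq8\eps D^2+C\eps\sqrt\EE\sqrt M\leq C\eps\EE$.
\end{proof}

\begin{lemma}[Sorting a word]\label{lem:sort}
Let $|g|\leq\ell$. There are $m\leq\ell^2$, words
$g=g_0,g_1,\ldots,g_m$ of length at most $\ell$, and transports
$X_1,\ldots,X_m$ of length at most $\ell$, all determined by $g$, such
that for every field
\[
 g_{j-1}(U)=e^{X_j}g_j(U),\qquad g_m(U)=U^{n(g)}.
\]
In particular
$\norm{g(U)-U^{n(g)}}_p\leq\ell^2\max_\alpha\norm{F_\alpha}_p$.
\end{lemma}
\begin{proof}
Sort the letters by their index, using at most $\ell^2$ interchanges
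of adjacent letters with different indices. Each step has the form
\[
 w\,xy\,w'=\bigl(w\,xyx^{-1}y^{-1}w^{-1}\bigr)\,w\,yx\,w'.
\]
The value of $xyx^{-1}y^{-1}$ is conjugate to some $P_\alpha^{\pm1}$
by a word of length at most two. This gives $X_j$. The last assertion
follows from $\norm{e^X-1}_p\leq\norm X_p$.
\end{proof}

\section{Terms of higher order}\label{sec:higher}

A real function $\Phi$ of the field is \emph{negligible} if
$|\Phi|\leq C\kappa\sqrt\EE$ on all fields. It is \emph{of higher
order}, with size at most $\tau$, if
\begin{equation}\label{eq:higher}
 |\Phi-c(F)-h(F)|\leq\tau\kappa\sqrt\EE
\end{equation}
on all fields, where
\[
 c(F)=\sum c_{\alpha_1\alpha_2\alpha_3}
        \RTr F_{\alpha_1}F_{\alpha_2}F_{\alpha_3},\qquad
 h(F)=\sum h_{\alpha_1\alpha_2\alpha_3\alpha_4}
        \RTr F_{\alpha_1}F_{\alpha_2}F_{\alpha_3}F_{\alpha_4}.
\]
Here the coefficients are real, independent of the field, and bounded
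by $\tau$, with $c$ totally antisymmetric and $h$ totally symmetric.
A series of such functions with summable sizes is again of higher
order. We write $\Phi\equiv\Psi$ when $\Phi-\Psi$ is of higher order.
Polynomial size means size at most $C\ell^C$.

\begin{lemma}[Products of transports]\label{lem:products}
Let $X_1,X_2,\ldots$ be transports of length at most $\ell$, and let
$m\leq\ell^2$. The functions
\[
 \RTr X_1X_2X_3,\qquad \RTr X_1X_2X_3X_4,\qquad
 \RTr(e^{X_1}\cdots e^{X_m})-\dim V+\tfrac12\norm{X_1+\cdots+X_m}^2
\]
are of higher order, with polynomial size.
\end{lemma}
\begin{proof}
For anti-Hermitian matrices,
$\RTr X_1X_2X_3=\frac12\Tr X_1[X_2,X_3]$, which is totally
antisymmetric. By Lemma~\ref{lem:comm}, replacing one factor
$\pm T_gF_\alpha$ by $\pm F_\alpha$ changes it by at most
$C\ell^2D\kappa$. Three such replacements prove the first claim.

In the quartic trace, the same replacement costs at most
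$C\ell\kappa\sqrt M$ by \eqref{eq:holder} and \eqref{eq:move}. By
Lemma~\ref{lem:comm}, an interchange of adjacent factors has the same
cost. We may therefore remove all the $T_g$ and symmetrize.

For the last claim, apply Taylor's formula on $[0,1]$ to
$t\mapsto\RTr(e^{tX_1}\cdots e^{tX_m})$. The linear coefficient is
zero, and by cyclicity the quadratic coefficient is
$-\frac12\norm{\sum X_j}^2$. The next two coefficients have just been
treated. The exponentials are unitary, so H\"older's inequality bounds
the fifth derivative by $m^5\eps M$. Now use \eqref{eq:holder}.
\end{proof}

\begin{lemma}[Reordering a quadratic term]\label{lem:reorder}
For $|g|\leq\ell$, the function
$\ip{F_\alpha}{T_gF_\beta}-\ip{F_\alpha}{T^{n(g)}F_\beta}$ is of
higher order, with polynomial size. If $\alpha=\beta$, its absolute
value is at most $C\ell^4\kappa\sqrt\EE$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sort} it is a sum of at most $\ell^2$ terms
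$\ip{F_\alpha}{(e^{\ad X}-1)Y}$, with $X=X_j$ and $Y=T_{g_j}F_\beta$.
Taylor's formula and Lemma~\ref{lem:comm} give
\[
 \bigl|\ip{F_\alpha}{(e^{\ad X}-1)Y}-\ip{F_\alpha}{[X,Y]}\bigr|
 \leq\tfrac12\norm{[X,F_\alpha]}\norm{[X,Y]}\leq C\ell^2\kappa^2 .
\]
Since $\kappa\leq\sqrt\EE$, the first assertion follows from
Lemma~\ref{lem:products}. If $\alpha=\beta$, then
$\ip{F_\alpha}{[X,Y]}=-\ip{[X,F_\alpha]}{Y-F_\alpha}$, which is
bounded by $C\ell^2\kappa D$.
\end{proof}

\begin{lemma}[Bianchi identity]\label{lem:bianchi}
For $\mu<\nu<\rho$ put
$(dF)_{\mu\nu\rho}=\nabla_\mu F_{\nu\rho}-\nabla_\nu F_{\mu\rho}
+\nabla_\rho F_{\mu\nu}$. If $Y$ is a transport of length at most
$\ell$, then $\ip Y{(dF)_{\mu\nu\rho}}$ is of higher order, with
polynomial size.
\end{lemma}
\begin{proof}
There are two ways to reverse $U_\mu U_\nu U_\rho$ by three adjacent
interchanges. Comparing them gives
\[
 (T_\mu P_{\nu\rho})\,P_{\mu\rho}\,(T_\rho P_{\mu\nu})
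 =P_{\mu\nu}\,(T_\nu P_{\mu\rho})\,P_{\nu\rho}.
\]
Hence the function
\[
 \varphi(t)=\ip Y{e^{tT_\mu F_{\nu\rho}}e^{tF_{\mu\rho}}
      e^{tT_\rho F_{\mu\nu}}
      -e^{tF_{\mu\nu}}e^{tT_\nu F_{\mu\rho}}e^{tF_{\nu\rho}}}
\]
vanishes at $0$ and $1$, while
$\varphi'(0)=\ip Y{(dF)_{\mu\nu\rho}}$. The derivatives $\varphi''(0)$
and $\varphi'''(0)$ are sums of traces of three and four transports,
and $|\varphi''''|\leq C\eps M$. Taylor's formula and
Lemma~\ref{lem:products} finish the proof.
\end{proof}

\section{The index as a series of Wilson loops}\label{sec:loops}

On the one-dimensional field $U_\mu=e^{i\theta_\mu}$, the operator $H$
is a traceless $4\times4$ matrix whose square is the scalar
\[
 w(\theta)=\sum_\mu\sin^2\theta_\mu
     +\Bigl(\sum_\mu(1-\cos\theta_\mu)-1\Bigr)^2
 =1+2\sum_{\mu<\nu}(1-\cos\theta_\mu)(1-\cos\theta_\nu)\geq1 .
\]
Thus $H$ is invertible with signature zero whenever the $U_\mu$
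commute, and
\begin{equation}\label{eq:flat}
 Q=0\quad\hbox{in a neighborhood of each commuting field.}
\end{equation}
Coefficients $a_g$ indexed by words are \emph{rapidly decreasing} if
$\sum_g|a_g|(1+|g|)^j<\infty$ for every $j$.

\begin{proposition}[Loop representation]\label{prop:loops}
There are rapidly decreasing real coefficients $a_g$, supported on
loops, such that every field satisfies
\[
 \Bigl|Q-\sum_ga_g\RTr g(U)\Bigr|\leq C\eps M .
\]
There is also $\eps_0>0$ such that $H$ is invertible when
$\eps\leq\eps_0$. At such fields $Q$ is an integer and is locally
constant.
\end{proposition}

The invertibility is known with an explicit constant \cite{hjl}. The
first assertion does not assume it.

\begin{proof}
Consider series $\sum_ga_g\otimes g(U)$ whose coefficients are rapidly
decreasing $4\times4$ matrices. They are closed under products and
adjoints, and each is bounded in operator norm uniformly in the field.
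Suppose that such a series vanishes on all one-dimensional fields.
Then $\sum_{n(g)=n}a_g=0$ for every $n$, so the series equals
$\sum_ga_g\otimes(g(U)-U^{n(g)})$. By Lemma~\ref{lem:sort}, its
$p$-norm is at most a constant times $\max_\alpha\norm{F_\alpha}_p$.

Let $\beta_n$ be the Fourier coefficients of the smooth function
$w^{-1/4}$, and put
\[
 \Theta=1\otimes\sum_n\beta_nU^n,\qquad Z=\Theta^*H\Theta .
\]
The series $Z^2-1$ vanishes on one-dimensional fields. Therefore
\begin{equation}\label{eq:parametrix}
 \norm Z_\infty\leq C,\qquad \norm{Z^2-1}_\infty\leq C\eps,\qquad
 \norm{Z^2-1}_5^5\leq C\eps M .
\end{equation}
For small $\eps$ the second bound makes $Z$, and hence $H$,
invertible. The signature of $H$ is then locally constant, and it is
even because the dimension is even.

For a general field, $Z$ has the signature of the form $H$ restricted
to the range of $\Theta$. Consequently
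\[
 |\Tr\sgn H-\Tr\sgn Z|\leq\dim\ker\Theta\leq\dim\ker Z
 \leq\norm{Z^2-1}_5^5 .
\]
Let $\chi$ be the odd polynomial with $\chi(1)=1$ whose derivative is
proportional to $(1-x^2)^5$. On the bounded interval that contains the
spectrum of $Z$ we have $|\sgn x-\chi(x)|\leq C|1-x^2|^5$. With
\eqref{eq:parametrix} this gives
\[
 |Q+\tfrac12\Tr\chi(Z)|\leq C\eps M .
\]

Next we remove the words that are not loops. Let $Z_\theta$ be the
value of $Z$ on the field $(e^{i\theta_\mu}U_\mu)$, which has the same
plaquettes as $U$. Its first derivatives in $\theta$ are bounded in
operator norm. Hence
\[
 |\partial_{\theta_\mu}\Tr\chi(Z_\theta)|
 =|\Tr\chi'(Z_\theta)\,\partial_{\theta_\mu}Z_\theta|
 \leq C\norm{Z_\theta^2-1}_5^5\leq C\eps M .
\]
We may thus replace $\Tr\chi(Z)$ by its average over $\theta$, in
which only loops survive. This proves
$|Q-\sum_ga_g\Tr g(U)|\leq C\eps M$ with rapidly decreasing complex
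coefficients on loops.

Finally let $\bar U$ be the complex conjugate field in an orthonormal
basis. It has the same $\eps$ and $M$. The matrices $\bar\gamma_\mu$
are unitarily equivalent to the $\gamma_\mu$, since the irreducible
Clifford representation is unique in even dimension. The equivalence
carries $\bar\gamma_5$ to $\gamma_5$. Thus $H(\bar U)$ is unitarily
equivalent to $\overline{H(U)}$, and $Q(\bar U)=Q(U)$. Average the
estimates for $U$ and $\bar U$ and take real parts.
\end{proof}

\section{The trace formula}\label{sec:trace}

Put $\Delta_\mu=\nabla_\mu^*\nabla_\mu=2-T_\mu-T_\mu^{-1}$, and define
\[
 I_\mu=\tfrac12(1+T_\mu^{-1})\bigl(1+\tfrac16\Delta_\mu\bigr),\qquad
 G_{\mu\nu}=I_\mu I_\nu F_{\mu\nu}\quad(\mu<\nu).
\]
This is a version of the improved clover field strength \cite{blw}.
Norms and inner products of two-forms are summed over the six planes.
With $*$ the Hodge star, set
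\[
 q=\ip G{*G}
  =2\bigl(\ip{G_{12}}{G_{34}}-\ip{G_{13}}{G_{24}}
          +\ip{G_{14}}{G_{23}}\bigr).
\]

\begin{proposition}[Trace formula]\label{prop:trace}
Every field satisfies
\[
 |8\pi^2Q-q|\leq C\kappa\sqrt\EE
 =C\min\bigl\{\sqrt\eps\,\EE,\sqrt{M\EE}\bigr\}.
\]
\end{proposition}

For two almost commuting unitaries, the corresponding statement is
Exel's exact formula for the Bott invariant in terms of
$\Tr\log P_{12}$ \cite{exel}. In four dimensions we first identify the
quadratic part of $Q$. Two families of test fields then remove the
forms $h$ and $c$ in \eqref{eq:higher}.

\subsection{The quadratic part}

A \emph{quadratic expression} is a real linear combination of terms
$\ip{T_gF_\alpha}{T_{g'}F_\beta}$ whose coefficients decrease rapidly
in $|g|+|g'|$. Write $z_\mu=e^{i\theta_\mu}$. The \emph{symbol} of the
expression is the sesquilinear form $s_\theta(\omega,\omega')$ on
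$\bigwedge^2\mathbb C^4$ obtained by replacing each term with
$\overline{z^{n(g)}\omega_\alpha}\,z^{n(g')}\omega'_\beta$. Its entries
belong to the ring $\RR$ of smooth functions on
$(\mathbb R/2\pi\mathbb Z)^4$ with real Fourier coefficients.
By Lemma~\ref{lem:reorder}, quadratic expressions with the same symbol
differ by a function of higher order. Since $\ip\cdot\cdot$ is
symmetric, each expression can be written so that its symbol is
Hermitian.

The next lemma is a Fourier-space counterpart, at quadratic order, of
L\"uscher's classification of abelian topological densities
\cite{luscher}.

\begin{lemma}[Quadratic reduction]\label{lem:quadratic}
There is a real number $\lambda$ such that $8\pi^2Q\equiv\lambda q$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:loops} and Lemmas~\ref{lem:sort} and
\ref{lem:products}, $8\pi^2Q$ is equivalent to a constant multiple of
$\dim V$ plus a quadratic expression with a Hermitian symbol $s$. The
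field $U_\mu=1$ shows that the constant is zero.

Let $\zeta=\sum_\mu(z_\mu-1)e_\mu$. Take
$\theta\in(2\pi/L)\mathbb Z^4$ with $2\theta\notin2\pi\mathbb Z^4$,
and $v\in\mathbb C^4$. On the lattice with all periods $L$, consider
the $U(1)$ field
\[
 U_\mu(x)=\exp\bigl(it\operatorname{Re}(v_\mu e^{i\theta\cdot x})\bigr).
\]
For small $t$ it has
$F=it\operatorname{Re}(\zeta\wedge v\,e^{i\theta\cdot x})$, and $Q=0$
by \eqref{eq:flat}. The quadratic expression equals
$\frac12t^2L^4s_\theta(\zeta\wedge v,\zeta\wedge v)$, while a function
of higher order is $O(t^3)$. Polarization and the density of such
$\theta$ give
\begin{equation}\label{eq:null}
 s_\theta(\zeta\wedge v,\zeta\wedge v')=0
 \qquad\hbox{for all }\theta,v,v'.
\end{equation}

For a form $\omega=\sum_A\omega_Ae_A$, with $A\subset\{1,2,3,4\}$, put
$\omega^\sharp=\sum_A\bigl(\prod_{\mu\in A}z_\mu\bigr)
\bar\omega_Ae_A$. This operation respects wedge products, and
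$\zeta^\sharp=-\zeta$. Identify four-forms with scalars. There is a
unique matrix $W$ over $\RR$ with
$s(\omega,\omega')=\omega^\sharp\wedge W\omega'$. The operator $I_\mu$
has the multiplier
\[
 \iota(z_\mu),\qquad
 \iota(z)=\tfrac12(1+z^{-1})\bigl(1+\tfrac16(2-z-z^{-1})\bigr),
\]
and $\overline{\iota(z)}=z\iota(z)$ on the unit circle. Hence the
symbol of $q$ is $f_0\,\omega^\sharp\wedge\omega'$, where
$f_0=\prod_\mu\iota(z_\mu)\in\RR$ equals one at $\theta=0$.

Let $\Omega^p=\bigwedge^p\RR^4$, and let
$d_p:\Omega^p\to\Omega^{p+1}$ be exterior multiplication by $\zeta$.
An element of $\RR$ that vanishes on $\theta_\mu=0$ is $z_\mu-1$ times
a unique element of $\RR$. Thus $z_1-1,\ldots,z_4-1$ is a regular
sequence, and it generates the ideal of functions vanishing at
$\theta=0$. Its Koszul complex is therefore exact at $\Omega^p$ for
$p\leq3$ \cite[Theorem~16.5]{matsumura}, and the image of $d_3$ is
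that ideal. We also need the transposed statement: for $p=2,3$, an
$\RR$-linear functional on $\Omega^p$ that annihilates the image of
$d_{p-1}$ is the composition of $d_p$ with a functional on
$\Omega^{p+1}$. Indeed, it is the wedge product with a closed element
of $\Omega^{4-p}$, and that element is exact.

Equation \eqref{eq:null} says that $d_2Wd_1=0$. The transposed
statement, applied row by row, gives an endomorphism $W_3$ of
$\Omega^3$ with $d_2W=W_3d_2$. Then $d_3W_3d_2=0$, so
$d_3W_3=W_4d_3$ for some $W_4\in\RR$. Let $\lambda$ be the value of
$W_4$ at $\theta=0$, which is real. Subtract $\lambda f_0$ from $W$,
$W_3$, and $W_4$, keeping the same names. The two relations persist,
and $W_4$ now vanishes at $\theta=0$. Exactness gives successively
maps $E_p:\Omega^p\to\Omega^{p-1}$ with
\[
 W_4=d_3E_4,\qquad W_3-E_4d_3=d_2E_3,\qquad W-E_3d_2=d_1E_2,
\]
because $d_3(W_3-E_4d_3)=0$ and then $d_2(W-E_3d_2)=0$. The symbol $s$
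minus $\lambda$ times the symbol of $q$ is therefore
\[
 \omega^\sharp\wedge E_3(\zeta\wedge\omega')
 -(\zeta\wedge\omega)^\sharp\wedge E_2\omega'.
\]
This is the symbol of a real combination, with rapidly decreasing
coefficients, of inner products between transports and components of
$dF$. Such a combination is of higher order by
Lemma~\ref{lem:bianchi}.
\end{proof}

We now fix $c$ and $h$ such that every field satisfies
\begin{equation}\label{eq:unknown}
 |8\pi^2Q-\lambda q-c(F)-h(F)|\leq C\kappa\sqrt\EE .
\end{equation}

\subsection{Constant flux}\label{sec:flux}

For $m\in\mathbb Z^6$ there is a line bundle on
$\mathbb R^4/L\mathbb Z^4$ with constant curvature components
$2\pi im_\alpha/L^2$. Parallel transport along the lattice edges
defines a $U(1)$ field $U^{(m)}$. If $|m_\alpha|<L^2/2$, each
$F_\alpha$ is the scalar $2\pi im_\alpha/L^2$. Hence $D=0$, $G=F$, and
$c(F)=0$. Write $\Pf m=m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23}$, and
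regard $h$ also as a quartic polynomial on $\mathbb R^6$. Then
\eqref{eq:unknown} becomes
\begin{equation}\label{eq:flux}
 \bigl|8\pi^2\{Q(U^{(m)})-\lambda\Pf m\}-h(2\pi m/L)\bigr|
 \leq C\sqrt\eps\,M\leq C|m|^{9/2}L^{-5}.
\end{equation}

Adams proved that, for a smooth $SU(N)$ connection on the four-torus,
the index of its parallel-transport field equals its continuum charge
on all sufficiently fine lattices of a nested sequence \cite{adams}.
This holds for one of the two signs of $\gamma_5$, which we now
choose. Fix $m$ with $\Pf m=1$. The field $U^{(m)}\oplus U^{(-m)}$
comes from an $SU(2)$ connection of charge two, which is independent
of $L$ after rescaling. The index is additive on direct sums, so
letting $L=2^j\to\infty$ in \eqref{eq:flux} gives $\lambda=1$.

Next fix $\xi\in\mathbb R^6$ and take
$m_\alpha=\lfloor L\xi_\alpha\rfloor$. Then $\eps=O(L^{-1})$, so $Q$
is an integer for large $L$. The right side of \eqref{eq:flux} is
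$O(L^{-1/2})$. Therefore $h(2\pi\xi)\in8\pi^2\mathbb Z$ for every
$\xi$. By continuity the polynomial $h$ vanishes, and so do its
symmetric coefficients.

\subsection{Constant links}

Let $B_1,\ldots,B_4$ be anti-Hermitian matrices, and take
$U_\mu=e^{tB_\mu}$ with $t\to0$. In this subsection the implied
constants depend on the $B_\mu$. We have $Q=0$ by \eqref{eq:flat}.
Moreover $D=O(t^3)$ and $\sqrt M=O(t^4)$, so
$\kappa\sqrt\EE=O(t^7)$. We claim that also $q=O(t^7)$.

Fix $\mu<\nu$, and put $x=t\ad B_\mu$, $y=t\ad B_\nu$, and
$\phi(s)=(e^s-1)/s$. Then
\[
 P_{\mu\nu}=e^{tB_\nu+Z}e^{-tB_\nu},\qquad
 Z=(e^x-1)tB_\nu=t^2\phi(x)[B_\mu,B_\nu].
\]
The matrix $Y(s)=e^{s(tB_\nu+Z)}e^{-stB_\nu}$ solves
$Y'=Y\cdot e^{sy}Z$. Iterating this equation gives
$P_{\mu\nu}=1+\phi(y)Z+\frac12Z^2+O(t^5)$, and hence
\[
 F_{\mu\nu}=t^2\phi(y)\phi(x)[B_\mu,B_\nu]+O(t^5).
\]
Now $I_\mu=\iota(e^x)$, $I_\nu=\iota(e^y)$, and
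\[
 \iota(e^s)\phi(s)=\frac{\sinh s}s\Bigl(1-\frac{\cosh s-1}3\Bigr)
 =1+O(s^4).
\]
Thus $G_{\mu\nu}=t^2[B_\mu,B_\nu]+O(t^5)$. The coefficient of $t^4$
in $q$ is
\[
 -2\Tr B_1\bigl([B_2,[B_3,B_4]]+[B_3,[B_4,B_2]]+[B_4,[B_2,B_3]]\bigr)=0,
\]
which proves the claim.

The coefficient of $t^6$ in \eqref{eq:unknown} now shows that $c$
vanishes on the two-form with components $[B_\mu,B_\nu]$. Extend its
coefficients to all ordered pairs of indices by antisymmetry within
each pair. Antisymmetry in the three planes already makes the sum of
traces real, so
\begin{equation}\label{eq:cubic}
 \sum_{v\in\{1,2,3,4\}^6}c_{(v_1v_2)(v_3v_4)(v_5v_6)}
       \Tr B_{v_1}B_{v_2}\cdots B_{v_6}=0 .
\end{equation}
This polynomial identity holds on a real form of the complex matrices,
and hence for all complex matrices $B_\mu$.

Among any three distinct planes, two share an index. Write the three
planes as $\{\nu,\mu\}$, $\{\mu,\rho\}$, and $\{\sigma,\tau\}$, and
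put $w=(\nu,\mu,\mu,\rho,\sigma,\tau)$. For each index $j$, let $B_j$
be the sum of the $6\times6$ matrix units $e_{p,p+1}$ over the
positions $p\in\mathbb Z/6\mathbb Z$ with $w_p=j$. Then
$\Tr B_{v_1}\cdots B_{v_6}$ counts the cyclic shifts of $w$ that equal
$v$. The three odd shifts contain the pair $(\mu\mu)$ and contribute
nothing to \eqref{eq:cubic}. Each even shift contributes
$c_{(\nu\mu)(\mu\rho)(\sigma\tau)}$. Hence $c=0$.

We have shown that $\lambda=1$, $h=0$, and $c=0$ in
\eqref{eq:unknown}. This proves Proposition~\ref{prop:trace}.\qed

\section{Coercivity of the action}\label{sec:action}

Write $P_\alpha=1-K_\alpha+A_\alpha$, where
$A_\alpha=\frac12(P_\alpha-P_\alpha^*)$ and
$K_\alpha=1-\frac12(P_\alpha+P_\alpha^*)\geq0$. The rectangles involve
only differences within the plane of each plaquette. These are
measured by
\[
 D_A^2=\sum_{\mu<\nu}\bigl(\norm{\nabla_\mu A_{\mu\nu}}^2
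              +\norm{\nabla_\nu A_{\mu\nu}}^2\bigr)
\]
and by the same sum $D_F^2$ with $F$ in place of $A$. Since
$|f-\sin f|\leq|f|^3/6$, \eqref{eq:holder} gives
\begin{equation}\label{eq:AF}
 |D_F-D_A|\leq C\kappa,\qquad |D_F^2-D_A^2|\leq C\kappa\sqrt\EE .
\end{equation}

\begin{lemma}[The rectangle term]\label{lem:rectangle}
For every real $b$,
\begin{equation}\label{eq:action}
 S_b=\sum_\alpha2\Tr K_\alpha+bD_A^2
  +b\sum_{\mu<\nu}\bigl(\norm{(T_\mu+1)K_{\mu\nu}}^2
                       +\norm{(T_\nu+1)K_{\mu\nu}}^2\bigr).
\end{equation}
Put $\vartheta=(1-\eps^2/12)^2$, so that $\vartheta\geq1/36$. For
$b\geq0$,
\[
 S_b\geq\norm F^2+bD_A^2+\bigl(b\vartheta-\tfrac1{12}\bigr)M .
\]
\end{lemma}
\begin{proof}
Fix $\mu\ne\nu$ and drop the subscripts, with $T=T_\mu$. Interchanging
$\mu$ and $\nu$ in $P$ only changes the sign of $A$. We have
$R=(TP)P$. Hermitian and anti-Hermitian matrices are orthogonal, so
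\[
 \norm{R-1}^2=\norm{TP-P^*}^2=\norm{(T-1)K}^2+\norm{(T+1)A}^2,
\]
while $\norm{P-1}^2=\norm K^2+\norm A^2=2\Tr K$. The parallelogram law
gives
\[
 4\norm{P-1}^2-\norm{R-1}^2=\norm{(T-1)A}^2+\norm{(T+1)K}^2,
\]
which proves \eqref{eq:action}. Since $K$ and $TK$ are nonnegative,
$\norm{(T+1)K}^2\geq2\norm K^2$. If $if$ is an eigenvalue of
$F_\alpha$, then
\[
 2(1-\cos f)\geq f^2-\frac{f^4}{12},\qquad
 4(1-\cos f)^2\geq\vartheta f^4 .
\]
Summing over eigenvalues gives the inequality. The lower bound on
$\vartheta$ follows from $\eps^2\leq\pi^2<10$.
\end{proof}

The threshold $1/12$ comes from the following estimate.

\begin{lemma}[Norm of the improved field strength]\label{lem:improved}
Every field satisfies
\[
 \norm G^2\leq\norm F^2+\tfrac1{12}D_A^2+C\kappa\sqrt\EE .
\]
\end{lemma}
\begin{proof}
We have $I_\mu^*I_\mu=\psi(\Delta_\mu)$ with
$\psi(t)=(1-t/4)(1+t/6)^2$. The spectrum of $\Delta_\mu$ lies in
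$[0,4]$, and on this interval
\[
 \psi(t)^2=(1-t/4)^2(1+t/6)^3(1+t/6)
 \leq e^{-t/2}e^{t/2}(1+t/6)=1+t/6 .
\]
Let $\alpha=(\mu,\nu)$. By the last assertion of
Lemma~\ref{lem:reorder}, $\norm{I_\mu I_\nu F_\alpha}^2$ differs by a
negligible amount from
\begin{align*}
 \ip{\psi(\Delta_\mu)F_\alpha}{\psi(\Delta_\nu)F_\alpha}
 &\leq\tfrac12\norm{\psi(\Delta_\mu)F_\alpha}^2
     +\tfrac12\norm{\psi(\Delta_\nu)F_\alpha}^2\\
 &\leq\norm{F_\alpha}^2+\tfrac1{12}
    \bigl(\norm{\nabla_\mu F_\alpha}^2+\norm{\nabla_\nu F_\alpha}^2\bigr).
\end{align*}
Sum over $\alpha$ and use \eqref{eq:AF}.
\end{proof}

Choose $\sigma\in\{1,-1\}$ with $\sigma Q=|Q|$, and define the
self-duality defect $J\geq0$ by
\begin{equation}\label{eq:square}
 J^2=\tfrac12\norm{G-\sigma{*G}}^2=\norm G^2-\sigma q .
\end{equation}

\begin{lemma}[Transverse differences]\label{lem:transverse}
There is an absolute constant $C_1$ such that
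$\EE\leq C_1(J^2+D_A^2+M)$.
\end{lemma}
\begin{proof}
The Laurent polynomial $\iota(z)-1$ is divisible by $z-1$, and
\[
 G_{\mu\nu}-F_{\mu\nu}=I_\mu(I_\nu-1)F_{\mu\nu}+(I_\mu-1)F_{\mu\nu}.
\]
Thus $\norm{G-F}\leq CD_F$ and $\norm{F-\sigma{*F}}\leq C(J+D_F)$.
A direction $\rho$ outside the plane $\alpha$ lies in the
complementary plane. Hence
\[
 \norm{\nabla_\rho F_\alpha}
 \leq\norm{\nabla_\rho(*F)_\alpha}+2\norm{F-\sigma{*F}}
 \leq C(J+D_F).
\]
Therefore $D\leq C(J+D_F)\leq C(J+D_A+\sqrt M)$ by \eqref{eq:AF}.
\end{proof}

Combine Lemmas~\ref{lem:rectangle} and \ref{lem:improved} with
\eqref{eq:square} and Proposition~\ref{prop:trace}. There is an
absolute constant $C_2$ such that, for every field and every $b\geq0$,
\begin{equation}\label{eq:master}
 S_b-8\pi^2|Q|\geq J^2+\bigl(b-\tfrac1{12}\bigr)D_A^2
   +\bigl(b\vartheta-\tfrac1{12}\bigr)M-C_2\kappa\sqrt\EE .
\end{equation}

\section{Cut-off instantons}\label{sec:trial}

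The standard instanton of unit size \cite{bpst} is a smooth self-dual
$SU(2)$ connection on $\mathbb R^4$. Its curvature $\FF$ satisfies
$\int|\FF|^2=8\pi^2$, and both $\FF$ and its covariant derivative are
$O((1+|x|)^{-4})$. On $|x|\geq1$ there is a gauge in which the $j$th
derivatives of the connection form are $O(|x|^{-3-j})$.

Let $s_b(a)$ be the action of its parallel-transport field on the
infinite lattice $a\mathbb Z^4$. The expansion of this explicit sum as
$a\to0$ was computed in \cite[equations (16), (17), and (19)]{gp}; see
also \cite[equation (2.11)]{ttw}. In our notation it reads
\begin{equation}\label{eq:gp}
 s_b(a)=8\pi^2\Bigl\{1+\frac{12b-1}5a^2+O(a^4)\Bigr\},\qquad
 s_{1/12}(a)=8\pi^2\Bigl\{1-\frac{17}{210}a^4+O(a^6)\Bigr\}.
\end{equation}

\begin{lemma}[Trial fields]\label{lem:trial}
Let $k\in\mathbb Z\setminus\{0\}$, $b\in\mathbb R$, $r\geq6$, and
$0<a\leq1$. On every lattice whose periods are at least $5|k|r/a$
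there is an $SU(2)$ field with
\[
 \eps=O(a^2),\qquad S_b=8\pi^2|k|+O(a+r^{-4}).
\]
It has $Q=k$ if $a+r^{-4}$ is below a positive constant depending only
on $k$. For $k=1$ it also satisfies $S_b=s_b(a)+O(r^{-4})$. The
implied constants depend only on $k$ and $b$.
\end{lemma}
\begin{proof}
In the gauge at infinity, multiply the connection form by a smooth
cutoff of $|x|/r$ that equals one for $|x|\leq r$ and zero for
$|x|\geq2r$. The decay bounds on the curvature and its covariant
derivative persist uniformly in $r$. The integrals of $|\FF|^2$ and
$\ip\FF{*\FF}$ are both $8\pi^2+O(r^{-4})$. The new connection is
trivial outside a ball of radius $2r$. Place $|k|$ disjoint copies,
centered at lattice sites and reflected if $k<0$, in the torus with
sides $aL_\mu$, and extend trivially. Let $U$ be the
parallel-transport field on the lattice of spacing $a$.

Let $\varrho(x)$ be one plus the distance from $x$ to the nearest
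center. Expanding the holonomies in the radial gauge at a site $x$
gives
\[
 F_\alpha(x)=a^2\FF_\alpha(x)+O(a^3\varrho^{-4}),\qquad
 (\nabla_\rho F_\alpha)(x)=O(a^3\varrho^{-4}).
\]
Hence $\eps=O(a^2)$ and $\EE=O(a^2)$. Comparing Riemann sums with
integrals yields
\[
 \norm F^2=8\pi^2|k|+O(a+r^{-4}),\qquad
 \ip F{*F}=8\pi^2k+O(a+r^{-4}).
\]
Equations \eqref{eq:AF} and \eqref{eq:action} give
$S_b=\norm F^2+O(\EE)$, which proves the action estimate. Since
$\norm{G-F}\leq CD=O(a)$, Proposition~\ref{prop:trace} gives
$Q=k+O(a+r^{-4})$. For small $a$ the index is an integer, so it equals
$k$ once this error is less than one.

For $k=1$, the plaquettes and rectangles based in $|x|\leq r-3$ are
those of the uncut instanton. For either connection, all the others
contribute $O\bigl(\sum_{\varrho\geq r/2}a^4\varrho^{-8}\bigr)
=O(r^{-4})$ to the action.
\end{proof}

\section{Completion of the proof}\label{sec:end}

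\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), use $\kappa\leq\sqrt M$ to obtain
\[
 C_2\kappa\sqrt\EE\leq\frac{\EE}{2C_1}+\frac{C_1C_2^2}2M .
\]
Define $b_*$ by $b_*/36-1/12=1+C_1C_2^2/2$. For $b\geq b_*$,
inequality \eqref{eq:master}, the bound $\vartheta\geq1/36$, and
Lemma~\ref{lem:transverse} give
\[
 S_b-8\pi^2|Q|\geq J^2+D_A^2+M-\frac{\EE}{2C_1}\geq\frac{\EE}{2C_1}.
\]

For (ii), put $\delta=\min\{1,\frac12(b-\frac1{12})\}$. Choose
$0<\eps_b\leq\min\{\eps_0,1\}$ so small that
\[
 b\bigl(1-\eps_b^2/12\bigr)^2-\tfrac1{12}\geq\delta,\qquad
 C_2\sqrt{\eps_b}\leq\frac\delta{2C_1}.
\]
If $\eps\leq\eps_b$, then \eqref{eq:master}, the bound
$\kappa\leq\sqrt{\eps\EE}$, and Lemma~\ref{lem:transverse} give the
stated inequality with $\delta_b=\delta/(2C_1)$. Since
$\EE\geq M\geq\eps^4$, it implies
\begin{equation}\label{eq:barrier}
 S_b\geq8\pi^2|Q|+\delta_b\eps^4\qquad(\eps\leq\eps_b).
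\end{equation}
The function $\eps$ is continuous, because
$2\sin(\eps/2)=\max_\alpha\norm{P_\alpha-1}_\infty$. By
Proposition~\ref{prop:loops}, $Q$ is constant along a path as long as
$\eps\leq\eps_b$. A path on which $Q$ changes therefore has a first
point with $\eps=\eps_b$, and there $Q$ still equals $k$. Apply
\eqref{eq:barrier} at that point.

For (iii), \eqref{eq:gp} gives $s_b(a)<8\pi^2$ for all sufficiently
small $a$. Fix such an $a$, small enough that the fields of
Lemma~\ref{lem:trial} with $k=1$ and large $r$ have $\eps<\eta$ and
$Q=1$. Then take $r$ so large that
$S_b=s_b(a)+O(r^{-4})<8\pi^2$.

For (iv), put $\eta_1=\min\{\eta,\eps_b\}$ and
$\eta_2=\min\{\eta,\delta_b\eta_1^4\}$. Choose $a$ and $r$ in
Lemma~\ref{lem:trial} so that the trial field has $Q=k$,
$\eps\leq\eps_b$, and $S_b<8\pi^2|k|+\eta_2$. It exists on every
lattice with periods at least $L_0=5|k|r/a$. Adding a trivial summand
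turns it into an $SU(N)$ field without changing $S_b$, $\eps$, or $Q$.
The set of $SU(N)$ fields with $\eps\leq\eps_b$ and $Q=k$ is therefore
nonempty. It is compact, since $Q$ is locally constant where
$\eps\leq\eps_b$. Let $U$ minimize $S_b$ on this set. Then
$S_b(U)<8\pi^2|k|+\eta_2$, and \eqref{eq:barrier} forces
$\eps(U)<\eta_1\leq\eps_b$. A full neighborhood of $U$ thus belongs to
the set, so $U$ is a local minimizer without constraint. Finally,
$\eps(U)>0$ by \eqref{eq:flat}, because $k\ne0$. Another use of
\eqref{eq:barrier} gives $S_b(U)>8\pi^2|k|$.
\end{proof}

\end{document}
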